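\documentclass[12pt,leqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newenvironment{proof}{\par{\it Proof. }}{\hfill {\it Q.E.D.}\par\vskip3pt}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbf{C}}}
\renewcommand{\P}{{\mathbf{P}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\U}{{\mathcal{U}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\va}{{\mathbf{a}}}
\newcommand{\vb}{{\mathbf{b}}}

\title{Nondegenerate Holomorphic Curves with a Singular Set of Dimension Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In every dimension $n\ge2$ we construct Zariski dense holomorphic curves
$\P^1\setminus K\to X$, where $X$ is a smooth hypersurface of arbitrarily
high degree and $K$ is a Cantor set of Minkowski dimension zero.
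The target can be any Fermat surface of general type.
So the Green-Griffiths degeneracy, the big Picard theorem and the
Kobayashi-Ochiai extension theorem all fail for closed singular sets
having the same Hausdorff dimension as a divisor.
An extension theorem in the equidimensional case shows that the rate of
shrinking in the construction is optimal up to a constant.
\end{abstract}

\section{Introduction and main result}

A holomorphic map into an algebraic variety $X$ is called
{\it algebraically nondegenerate} if its image is Zariski dense.
The Green-Griffiths conjecture \cite{gg} predicts that no entire curve has
this property when $X$ is of general type.
Noguchi-Winkelmann-Yamanoi \cite{nwy} proved it for varieties finite over
semi-abelian varieties, and Guo-Hou-Xie \cite{ghx} have recently given a
proof for all surfaces.

An entire curve is a map from $\P^1$ with one singular point, and one would
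like to know how large the singular set may be.
If $X$ is a compact curve of genus at least two, compact sets of logarithmic
capacity zero are removable by Nishino \cite{ni}.
For Zariski dense curves in a surface of general type, isolated singularities
are removable (\cite{ghx} Corollary 22.1), and hence so are closed countable
sets.
In the other direction, the Schottky uniformization of a curve has a singular
set of positive dimension. This leaves the following question.

\smallskip
{\it Problem.} Let $X$ be a projective manifold of general type and let
$K\subset\P^1$ be compact of Hausdorff dimension zero.
Is every holomorphic map $\P^1\setminus K\to X$ algebraically degenerate?
\smallskip

The answer is negative in each dimension $n\ge2$.
Let $X\subset\P^N$ be a connected projective manifold of dimension $n$.
By a {\it totally degenerate section} of $X$ we mean the scheme-theoretic
intersection $C$ of $X$ with $n-1$ hyperplanes, provided that $C$ is a reduced
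nodal curve whose components are smooth rational curves, each containing at
least three nodes.

\smallskip\noindent
{\bf Main Theorem }
{\it
Let $X$ be a projective manifold of dimension $n\ge2$ with a totally
degenerate section. Then there are a Cantor set $K\subset\P^1$ and an
algebraically nondegenerate holomorphic map $g:\P^1\setminus K\to X$ with an
essential singularity at every point of $K$.
There is a constant $c_0$ such that for $0<r<1/2$ the set $K$ is covered by at
most
$$
\exp\left(c_0\sqrt{\log(1/r)}\right)
$$
discs of radius $r$. In particular, its Hausdorff and Minkowski dimensions
are zero.

Furthermore, there are a ball $B\subset\C^{n-1}$, a closed set
$E\subset\P^1\times B$ of Hausdorff dimension $2n-2$, and a holomorphic map
$G:(\P^1\times B)\setminus E\to X$ of generic rank $n$ which extends
meromorphically across no point of $E$.
}

\begin{cor}\label{hyp}
For all $n\ge2$ and $d\ge n+3$ the conclusions of the Main Theorem hold for
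some smooth hypersurface of degree $d$ in $\P^{n+1}$.
For $n=2$ they hold for the Fermat surface.
\end{cor}

These hypersurfaces have very ample canonical bundle.
Entire curves in the Fermat surface are algebraically degenerate for $d\ge9$
by Green \cite{gr}, and for $d\ge5$ by \cite{ghx}.
If $E$ were an analytic set, $G$ would extend by Kobayashi-Ochiai \cite{ko}.

To construct $g$ we pass to the universal cover of $C$, an infinite tree of
spheres, and smooth all its nodes.
On $C$ itself the smoothing parameters are tied together by the cycles of the
dual graph. On the tree they can be made to decay exponentially.
This decay forces $K$ to have dimension zero, and it makes the nonlinear error
summable along each branch, so that the normal direction of the curve can be
steered.
The normal bundle computation is the usual one for combs of rational curves
(\cite{kmm}, \cite{ghs}).
Gluing infinitely many solutions is also a known device; cf.\ Gromov
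\cite{gro} and Tsukamoto \cite{ts}.

The Corollary is proved in \S5, and the extension theorem in \S6.
These results delimit the Green-Griffiths conjecture and do not decide it.
We also leave open whether $K$ can have capacity zero.

\section{Notation and preparation}

Put $\Delta_r=\{z\in\C:|z|<r\}$.
Let $L$ be the hyperplane bundle with the Fubini-Study norm, and let
$s\in H^0(X,L^{n-1})$ define $C$, where $L^{n-1}=L\otimes\C^{n-1}$.
In \S\S2--4 the letter $c$ denotes positive constants which depend only on
$(X,C)$ and on finitely many fixed choices.

Let $p$ be a node, lying on the components $A$ and $A'$.
We choose coordinates $(a,b,y)\in\C\times\C\times\C^{n-2}$ centered at $p$ in
which $A$ is the $a$-axis and $A'$ is the $b$-axis.
We arrange that $z_p=a|_A$ and $z'_p=b|_{A'}$ extend to isomorphisms
$A\to\P^1$ and $A'\to\P^1$.
After a rescaling, the chart contains the closed polydisc of radius $4$, and
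the discs $\{|z_p|\le4\}$ belonging to the different nodes of a component are
disjoint.
Write $\va=\partial/\partial a$ and $\vb=\partial/\partial b$.
Each definition made for $(A,p)$ applies to $(A',p)$ with $a$ and $b$
interchanged. Set
$$
A^\circ=A\setminus\bigcup_p\{|z_p|\le1\},\qquad
R_p=\{1<|z_p|<2\}\subset A^\circ .
$$
Both $s$ and $(ab,y)$ are minimal systems of generators of the ideal of $C$
at $p$. Hence $s=M\cdot(ab,y)$ near $p$, with $M$ invertible.

\begin{lem}\label{spray}
There is a holomorphic map $\Phi_A(x,\xi)\in X$, defined for $x$ in a
neighborhood of $\overline{A^\circ}$ in $A$ and small $\xi\in T_xX$, such that
$\Phi_A(x,0)=x$ and $\partial_\xi\Phi_A(x,0)=\mathrm{id}$.
\end{lem}
\begin{proof}
The complement $A^*$ of the nodes in $A$ is Stein, so it has a Stein
neighborhood in $X$ by \cite{siu}.
There $TX$ is generated by finitely many holomorphic vector fields.
Composing their flows gives a map $\Psi(x,\zeta)$, $\zeta\in\C^m$, whose
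derivative at $\zeta=0$ is a surjection $A^*\times\C^m\to TX|_{A^*}$.
This surjection has a holomorphic right inverse $\rho$, and we put
$\Phi_A(x,\xi)=\Psi(x,\rho(\xi))$.
\end{proof}

Let $\E_A$ be the sheaf of meromorphic sections of $TX|_A$ which are
holomorphic outside the nodes and have the form
\begin{equation}\label{adm}
\alpha=\frac{m}{z_p}\,\vb+H(z_p),\qquad m\in\C,\quad H\text{ holomorphic},
\end{equation}
at each node $p$.
Since $d(ab)=a\,db$ along $A$, the section $ds(\alpha)$ is holomorphic at $p$.
Its value there is
\begin{equation}\label{value}
[\alpha]:=ds(\alpha)(p)=M(p)\cdot(m,H_y(0))\in L_p^{n-1},
\end{equation}
where $H_y$ is the $y$-component of $H$.
The same computation gives an exact sequence
\begin{equation}\label{exact}
0\longrightarrow TA\longrightarrow\E_A\stackrel{ds}{\longrightarrow}
L^{n-1}|_A\longrightarrow0 .
\end{equation}
As $H^1(A,TA)=0$, we may fix a linear right inverse
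$$
J:H^0(A,L^{n-1})\longrightarrow H^0(A,\E_A)
$$
of $ds$.
A section over $R_p$ is called {\it admissible} if it has the form
\eqref{adm} with $H$ bounded and holomorphic on $\Delta_2$.
Its norm is $|m|+\sup|H|$. All other sections and maps carry the supremum
norm.

\begin{lem}\label{cousin}
Fix a node $p_0\in A$. There is a bounded linear operator $P$ which assigns to
each family $f=(f_p)$ of bounded holomorphic sections of $TX$ over the rings
$R_p\subset A$ a bounded holomorphic section $Pf$ over $A^\circ$, such that
every $Pf-f_p$ is admissible of norm at most $c\|f\|$, and
$[Pf-f_{p_0}]=0$.
\end{lem}
\begin{proof}
Consider the Banach space of tuples $(\xi,(\alpha_p))$, where $\xi$ is bounded
and holomorphic on $A^\circ$, the $\alpha_p$ are admissible, and
$[\alpha_{p_0}]=0$.
It suffices to show that $(\xi,(\alpha_p))\mapsto(\xi-\alpha_p)_p$ is
surjective with finite dimensional kernel, for then it has a bounded right
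inverse.

Let $\E'\subset\E_A$ be the inverse image of $L^{n-1}|_A(-p_0)$.
The kernel is $H^0(A,\E')$, and \eqref{exact} shows that $H^1(A,\E')=0$.
Given $f$, split the Laurent series as $f_p=f_p^++f_p^-$, where $f_p^+$
consists of the strictly positive powers.
Then $f_p^+$ is bounded on $\Delta_2$ and $f_p^-$ is bounded on $\{|z_p|>1\}$.
Regard $(f_p^-)$ as a cocycle for the covering of $A$ by
$A\setminus\bigcup_p\{|z_p|\le2\}$ and the discs $\{|z_p|<4\}$.
We obtain sections $\xi$ and $\beta_p$ of $\E'$ over these sets with
$\xi-\beta_p=f_p^-$.
This equation extends $\xi$ to a bounded section over $A^\circ$, and
$\alpha_p=\beta_p-f_p^+$ has the required properties.
\end{proof}

\begin{lem}\label{peak}
For each node $p\in A$ there is a linear form $\lambda_{A,p}$ such that
$$
0<|\lambda_{A,p}(q)|<|\lambda_{A,p}(p)|
$$
at all the other nodes $q\in A$.
\end{lem}
\begin{proof}
The hermitian product with a unit vector representing $p$ has norm $1$ at $p$
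and norm less than $1$ elsewhere. A small perturbation makes it nonzero at
every node.
\end{proof}

\section{The tree of spheres}

\subsection{The gluing equations}

Take the universal covering tree of the dual graph of $C$ and fix a root $o$.
Each vertex $v$ carries a copy $A_v$ of a component of $C$, and the edges at
$v$ correspond to the nodes of this component.
Let $|v|$ be the distance from $o$.
A vertex $w\ne o$ has one parent and at least two children.
Let $p_w$ be the node corresponding to the edge from $w$ to its parent $v$.
We denote the coordinates at this node by $z_w$ on $A_v$ and $z'_w$ on $A_w$,
and name the axes so that $A_v$ is the $a$-axis.

We attach a linear form $\lambda_v$ to each vertex.
Let $\lambda_o$ have norm strictly between $0$ and $1$ at the nodes of $A_o$.
If $w$ is a child of $v$, put $\sigma_w=\lambda_v(p_w)\in L_{p_w}$, and let
$\lambda_w$ be the multiple of $\lambda_{A_w,p_w}$ with
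$\lambda_w(p_w)=\sigma_w$.
Set $\omega_o=1$ and $\omega_w=|\sigma_w|$.
By Lemma \ref{peak} there are constants $0<\theta_0\le\theta<1$ with
\begin{equation}\label{weights}
\theta_0\le\omega_w/\omega_v\le\theta\quad(w\text{ a child of }v),
\qquad\omega_w\le\theta^{|w|}.
\end{equation}

The unknowns are the following:
\begin{enumerate}
\item for each $v$, a bounded holomorphic section $\xi_v$ of $TX$ over
$A_v^\circ$;
\item for each $w\ne o$, numbers $\mu_w,t_w,t'_w\in\C$, a vector
$\gamma_w\in\C^n$, and bounded holomorphic maps $h_w,k_w:\Delta_2\to\C^n$
vanishing at $0$.
\end{enumerate}
Write $u_v$ for all the unknowns with index $v$.
Let $\U$ be the Banach space of families $u=(u_v)$ with
$\|u\|=\sup_v\|u_v\|/\omega_v<\infty$.

For small $u$ we map $A_v^\circ$ into $X$ by $x\mapsto\Phi_{A_v}(x,\xi_v(x))$.
We map the {\it neck}
\begin{equation}\label{neck}
N_w=\{(z,z')\in\Delta_2\times\Delta_2:(z-t_w)(z'-t'_w)=\mu_w\}
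\end{equation}
into the chart at $p_w$ by
$$
G_w(z,z')=z\va+z'\vb+\gamma_w+h_w(z)+k_w(z').
$$
Let $v$ be the parent of $w$. These maps agree on the two rings at the ends of
the neck if and only if
\begin{equation}\label{glue}
\begin{aligned}
\Phi_{A_v}(z,\xi_v(z))-G_w\Big(z,\,t'_w+\frac{\mu_w}{z-t_w}\Big)&=0
&&(1<|z|<2),\\
\Phi_{A_w}(z',\xi_w(z'))-G_w\Big(t_w+\frac{\mu_w}{z'-t'_w},\,z'\Big)&=0
&&(1<|z'|<2).
\end{aligned}
\end{equation}
The left sides are holomorphic functions of $(u_v,u_w)$ near $0$, with values
in the bounded holomorphic maps on the ring.
Indeed, $k_w$ in the first line and $h_w$ in the second are evaluated only
near the center of $\Delta_2$, and the other unknown functions have fixed
arguments.
The left sides vanish at $u=0$, and their linear parts are
\begin{equation}\label{lin}
\begin{aligned}
&\xi_v(z)-(t'_w+\mu_w/z)\,\vb-\gamma_w-h_w(z),\\
&\xi_w(z')-(t_w+\mu_w/z')\,\va-\gamma_w-k_w(z').
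\end{aligned}
\end{equation}
We write the whole system \eqref{glue} as $Du+Q(u)=0$, with $D$ given by
\eqref{lin}.

Let $\F$ be the Banach space of families $f=(f_v)$, where $f_v=(f_{v,p})_p$ is
a datum on $A_v$ as in Lemma \ref{cousin}, and
$$
\|f\|=\sup_v\|f_v\|/\omega_v^2<\infty .
$$
Only finitely many types of equations occur in \eqref{glue}, and neighboring
weights are comparable. Hence the Cauchy estimates show that $Q$ maps a ball
about $0$ in $\U$ into $\F$, with
\begin{equation}\label{quad}
Q(0)=0,\qquad\|Q(u)-Q(u')\|\le c\,(\|u\|+\|u'\|)\,\|u-u'\| .
\end{equation}

\subsection{The linear problem}

\begin{lem}\label{match}
Let $f$ and sections $\xi_v$ be given such that all $\xi_v-f_{v,p}$ are
admissible. Assume that
\begin{equation}\label{matching}
[\xi_v-f_{v,p_w}]=[\xi_w-f_{w,p_w}]
\end{equation}
for each $w\ne o$ with parent $v$.
Then there are unique values of the remaining unknowns for which $Du=f$.
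Those with index $w$ are bounded linear functions of the two admissible
sections in \eqref{matching}, and $\mu_w$ is the first component of
$M(p_w)^{-1}[\xi_v-f_{v,p_w}]$.
\end{lem}
\begin{proof}
Write the two sections as $m\vb/z+H(z)$ and $m'\va/z'+H'(z')$.
By \eqref{value}, condition \eqref{matching} says that $m=m'$ and that
$H(0)-H'(0)$ lies in the span of $\va$ and $\vb$.
The equations are then equivalent to
\begin{gather*}
\mu_w=m,\qquad t'_w\vb-t_w\va=H(0)-H'(0),\qquad\gamma_w=H(0)-t'_w\vb,\\
h_w=H-H(0),\qquad k_w=H'-H'(0).
\end{gather*}
\end{proof}

We write the common value in \eqref{matching} as $\sigma_w\eta_w$, and call
$\eta_w\in\C^{n-1}$ the {\it direction} at $w$.

\begin{prop}\label{inverse}
There is a bounded linear operator $S:\F\to\U$ with $DSf=f$.
For each $f\in\F$ and each ray $o=v_0,v_1,v_2,\dots$ in the tree there is a
vector $\eta_\infty\in\C^{n-1}$ such that the sections belonging to $Sf$
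satisfy
\begin{equation}\label{asym}
\xi_{v_j}=J(\lambda_{v_j}\eta_\infty)+o(\omega_{v_j})\qquad(j\to\infty).
\end{equation}
\end{prop}
\begin{proof}
We work outward from the root.
Put $\xi_o=Pf_o$, using any node of $A_o$ as $p_0$, and $\eta_o=0$.
If $\xi_v$ is known and $w$ is a child of $v$, define
$$
\sigma_w\eta_w=[\xi_v-f_{v,p_w}],\qquad
\xi_w=Pf_w+J(\lambda_w\eta_w),
$$
where $P$ is taken with $p_0=p_w$.
Then \eqref{matching} holds, and Lemma \ref{match} supplies the other
unknowns.

The section $J(\lambda_v\eta_v)$ has the value $\sigma_w\eta_v$ at $p_w$.
Therefore
$$
|\eta_w-\eta_v|=\big|[Pf_v-f_{v,p_w}]\big|\big/\omega_w
\le c\,\|f\|\,\omega_v\le c\,\|f\|\,\theta^{|v|}.
$$
So $|\eta_w|\le c\|f\|$ for all $w$, which gives $\|Sf\|\le c\|f\|$.
The same estimate shows that $\eta_{v_j}$ converges along each ray.
Since $Pf_{v_j}=O(\omega_{v_j}^2)$, we obtain \eqref{asym}.
\end{proof}

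\subsection{The nonlinear problem}

At each node $p$, the vectors $\eta\in\C^{n-1}$ for which the first component
of $M(p)^{-1}(\sigma\eta)$ vanishes ($0\ne\sigma\in L_p$) form a hyperplane.
Fix an open ball $B_0\subset\C^{n-1}$ whose closure meets none of these
finitely many hyperplanes.

\begin{prop}\label{solve}
Let $u^0\in\U$ satisfy $Du^0=0$ and have all its directions in $B_0$.
There is an $\epsilon_0>0$, depending only on a bound for $\|u^0\|$, such that
for $0<\epsilon<\epsilon_0$ the system \eqref{glue} has a solution
\begin{equation}\label{fixed}
u=\epsilon u^0-SQ(u),\qquad\|u-\epsilon u^0\|\le c\,\|\epsilon u^0\|^2 .
\end{equation}
Its components depend holomorphically on $\epsilon u^0$, and for all $w\ne o$
\begin{equation}\label{small}
0<|\mu_w|\le\tfrac14\,\theta^{|w|},\qquad|t_w|,\ |t'_w|\le\tfrac14 .
\end{equation}
\end{prop}
\begin{proof}
By \eqref{quad} and Proposition \ref{inverse}, the map
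$u\mapsto\epsilon u^0-SQ(u)$ is a contraction of the closed ball of radius
$2\|\epsilon u^0\|$.
Its fixed point satisfies $Du=-Q(u)$ and \eqref{fixed}.
The iteration is defined and converges uniformly for all small initial terms,
so the dependence is holomorphic.

By Lemma \ref{match} and the choice of $B_0$, the parameters of $u^0$ satisfy
$|\mu^0_w|\ge\omega_w/c$.
By \eqref{fixed} we have
$|\mu_w-\epsilon\mu_w^0|\le c\,\epsilon^2\|u^0\|^2\omega_w$.
Hence $\mu_w\ne0$ for small $\epsilon$, simultaneously for all $w$.
The upper bounds in \eqref{small} hold as soon as $\|u\|\le1/4$.
\end{proof}

\section{Proof of the Main Theorem}

We first describe the curve defined by a solution of \eqref{glue}.

\begin{prop}\label{cantor}
Each solution from Proposition \ref{solve} defines a Cantor set
$K\subset\P^1$ satisfying the covering estimate of the Main Theorem, and a
holomorphic map $g:\P^1\setminus K\to X$ which has no limit at any point of
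$K$.
\end{prop}
\begin{proof}
Since $\mu_w\ne0$, the relation $(z_w-t_w)(z'_w-t'_w)=\mu_w$ is a M\"obius
transformation between $A_w$ and the sphere of its parent.
By composition we identify every $A_w$ with $A_o=\P^1$.
Put
$$
D_w=\{|z_w|\le1\},\qquad K=\bigcap_{j\ge1}\ \bigcup_{|w|=j}D_w .
$$
By \eqref{small} the disc $\{|z'_w|>1\}$ lies in the interior of $D_w$.
It contains the disjoint discs $D_x$ of the children $x$ of $w$.
The neck $N_w$ is identified with an annulus which meets $A_w^\circ$ and the
corresponding piece of the parent in the two rings of \eqref{glue}.
There are no other overlaps among the sets $A_v^\circ$ and $N_w$, and their
union is $\P^1\setminus K$.
Thus the maps of \S3.1 patch together to give $g$.

If $x$ is a child of $w$, then $\{|z_x|<4\}\subset\{|z'_w|>4\}$.
On this disc $|z_w-t_w|\le|\mu_w|$, so $|dz_w/dz_x|\le|\mu_w|$ on $D_x$.
Choose an affine coordinate on $A_o$ whose pole lies outside the discs
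$\{|z_w|\le4\}$, $|w|=1$.
The chain rule and \eqref{small} give
\begin{equation}\label{diam}
\mathrm{diam}\,D_w\le r_j:=c\,\theta^{j(j-1)/2}\qquad(|w|=j).
\end{equation}
The number of these discs is at most $\nu^j$, where $\nu$ is the number of
nodes of $C$. This proves the covering estimate.
Each vertex has at least two children, so $K$ is a Cantor set.

Every neighborhood of a point of $K$ contains sets $A_v^\circ$ with $|v|$
arbitrarily large.
Since $\xi_v\to0$, the diameters of the images $g(A_v^\circ)$ stay bounded
below. Hence $g$ has no limit at that point.
\end{proof}

\medskip
{\it Proof of the Main Theorem.}
(1) {\it Choice of the linear solution.}
Fix a ray $o=v_0,v_1,\dots$ and a closed ball $B_1\subset B_0$.
Choose a sequence $\beta_j\in B_1$, $j\ge1$, which accumulates at every point
of $B_1$, and whose steps $|\beta_{j+1}-\beta_j|$ tend to $0$ and are all less
than a small number $\delta$.
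For $j\ge1$ take a linear form $\kappa_j$ of norm at most $c\,\omega_{v_j}$
with
$$
\kappa_j(p_{v_j})=0,\qquad\kappa_j(p_{v_{j+1}})=\sigma_{v_{j+1}} .
$$
Along the ray we set
\begin{equation}\label{steer}
\xi^0_o=J(\lambda_o\beta_1),\qquad
\xi^0_{v_j}=J\big(\lambda_{v_j}\beta_j+\kappa_j(\beta_{j+1}-\beta_j)\big).
\end{equation}
For a vertex $w$ off the ray, with parent $v$, define recursively
$\sigma_w\eta_w=ds(\xi^0_v)(p_w)$ and $\xi^0_w=J(\lambda_w\eta_w)$.

Condition \eqref{matching} holds with $f=0$, so Lemma \ref{match} yields
$u^0\in\U$ with $Du^0=0$.
The direction at $v_j$ is $\beta_j$.
On each subtree branching off the ray the direction is constant, and lies
within $c\delta$ of some $\beta_j$.
So all directions are in $B_0$ if $\delta$ is small.
Fix a small $\epsilon$, and let $u$, $K$ and $g$ be given by Propositions
\ref{solve} and \ref{cantor}.

(2) {\it Algebraic nondegeneracy.}
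We apply \eqref{asym} to $f=-Q(u)$.
Together with \eqref{fixed} and \eqref{steer} it gives a fixed vector
$\eta_\infty$ such that
\begin{equation}\label{limit}
\xi_{v_j}=J\big(\lambda_{v_j}(\epsilon\beta_j+\eta_\infty)\big)
+o(\omega_{v_j}).
\end{equation}
Divide the indices $j$ into finitely many classes according to the component
and the node of $C$ underlying $(A_{v_j},p_{v_j})$.
The limit sets of $\epsilon\beta_j+\eta_\infty$ along these classes are closed
and cover the ball $\epsilon B_1+\eta_\infty$.
So one of them, say $\Xi$, has an interior point.
Let $(A,p)$ be its class.

Suppose that a homogeneous polynomial $F$, not identically zero on $X$,
vanishes on the image of $g$.
Near a point of $A^\circ$ we trivialize $L$ and use coordinates $(z,s)$, where
$z$ restricts to a coordinate on $A$. Expand
$$
F=F_l(z,s)+O(|s|^{l+1}),
$$
with $F_l\not\equiv0$ homogeneous of degree $l\ge0$ in $s$.
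Choose $x\in A^\circ$ in this chart such that $F_l(z(x),\cdot)\not\equiv0$ and
$\lambda_{A,p}(x)\ne0$.
For $j$ in our class let $x_j$ be the copy of $x$ in $A^\circ_{v_j}$, and put
$\rho_j=\lambda_{v_j}(x)$.
Then $|\rho_j|$ is a fixed positive multiple of $\omega_{v_j}$.
By \eqref{limit} and Lemma \ref{spray},
$$
z(g(x_j))\to z(x),\qquad
s(g(x_j))=\rho_j\big(\epsilon\beta_j+\eta_\infty+o(1)\big).
$$
Divide the equation $F(g(x_j))=0$ by $\rho_j^l$ and pass to subsequences.
We find that the polynomial $F_l(z(x),\cdot)$ vanishes on $\Xi$, which is
impossible. This proves the first part.

(3) {\it The equidimensional map.}
For $\tau\in\C^{n-1}$ let $u^0(\tau)$ be the solution of $Du^0=0$ with
$\xi_v^0=J(\lambda_v\tau)$ for all $v$.
It is linear in $\tau$, and all its directions are equal to $\tau$.
The fixed point of $u\mapsto u^0(\tau)-SQ(u)$ is holomorphic near $\tau=0$.
It satisfies \eqref{small} for $\tau\in B=\epsilon B_0$, if $\epsilon$ is
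small.
Proposition \ref{cantor} gives $K_\tau$ and $g_\tau$ for $\tau\in B$. Put
$$
E=\{(z,\tau):\tau\in B,\ z\in K_\tau\},\qquad G(z,\tau)=g_\tau(z).
$$
The M\"obius identifications depend holomorphically on $\tau$.
Hence $E$ is closed and $G$ is holomorphic on its complement.
On $A_o^\circ$ we have
$$
s(G(x,\tau))=\lambda_o(x)\,\tau+O(|\tau|^2),
$$
and $G$ is defined there for all small $\tau$, with $G(x,0)=x$.
So $G$ has generic rank $n$.

The center $z_w=0$ of $D_w$ is a holomorphic function of $\tau\in B$, bounded
independently of $w$.
These functions are uniformly Lipschitz on each ball $B'\Subset B$.
By \eqref{diam}, the part of $E$ over $B'$ is covered by
$O(\nu^jr_j^{-(2n-2)})$ balls of radius $r_j$.
Thus the Hausdorff dimension of $E$ is at most $2n-2$, and equality holds
because $E$ projects onto $B$.
Finally, a meromorphic extension of $G$ near $(z,\tau)\in E$ would restrict to
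an extension of $g_\tau$ near $z$, contrary to Proposition \ref{cantor}.
\hfill{\it Q.E.D.}

\section{Applications}

{\it Proof of Corollary \ref{hyp}.}
Take $nd$ linear forms $\ell_{ki}$ ($1\le k\le n$, $1\le i\le d$) in general
position on $\P^{n+1}$, and put $\Pi_k=\prod_i\ell_{ki}$.
At most $n+1$ of the forms vanish at any point, and those which do are
independent. Therefore
$$
C=\{\Pi_1=\dots=\Pi_n=0\}
$$
is a reduced nodal union of $d^n$ lines, each with $n(d-1)$ nodes.

Let $X=\{\sum_ke_k\Pi_k=0\}$ for general nonzero constants $e_k$.
It is smooth outside $C$ by Bertini's theorem.
At a point of $C$ at most one $d\Pi_k$ vanishes and the others are
independent, so $X$ is smooth there too.
On $X$ the curve $C$ is defined by $\Pi_1,\dots,\Pi_{n-1}$.
It is thus a totally degenerate section for the embedding by forms of degree
$d$.

Next write the Fermat surface as $x_0^d-x_1^d-x_2^d+x_3^d=0$.
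On the quadric $x_0x_3=x_1x_2$, parametrized by $(1:x:y:xy)$, its equation
becomes
$$
(1-x^d)(1-y^d)=0 .
$$
This is a nodal union of $2d$ lines, each with $d$ nodes.
It is a totally degenerate section for the embedding by quadrics.
\hfill{\it Q.E.D.}

\medskip
The last argument works for all $d\ge3$.
In terms of functional equations it reads as follows.

\begin{thm}
For every $d\ge3$ there are a Cantor set $K\subset\P^1$ of Minkowski dimension
zero and meromorphic functions $f_1,f_2,f_3$ on $\P^1\setminus K$ such that
$$
f_1^d+f_2^d+f_3^d=1
$$
and $f_1,f_2$ are algebraically independent over $\C$.
\end{thm}

{\it Remark.}
A variety finite over a semi-abelian variety contains no complete rational
curve. So the construction does not apply to the varieties of \cite{nwy}.

\section{An extension theorem}

The necks at depth $j$ in our examples have moduli of order $j$.
We show that, for equidimensional maps into a manifold with very ample
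canonical bundle, substantially longer necks make the singular set removable.

Let $B\subset\C^{n-1}$ be a ball and let $E\subset\Delta_1\times B$ be closed.
An {\it enclosure} of $E$ is a finite family $(\pi_i,q_i,T_i)$, where
$T_i\ge2$ and $\pi_i,q_i$ are holomorphic on $B$ with $q_i$ nowhere zero, such
that
\begin{enumerate}
\item the tubes $\{|z-\pi_i(\tau)|<e^{T_i}|q_i(\tau)|\}$ are disjoint and lie
in $\Delta_{1/2}\times B$;
\item the smaller tubes $\{|z-\pi_i(\tau)|\le e^{-T_i}|q_i(\tau)|\}$ cover $E$.
\end{enumerate}

\begin{thm}\label{ext}
Let $X$ be a projective manifold of dimension $n$ with $K_X$ very ample.
Assume that $E$ has enclosures with $\sum_ie^{-T_i/(n+1)}$ arbitrarily small.
Then every holomorphic map $G:(\Delta_1\times B)\setminus E\to X$ of generic
rank $n$ extends meromorphically to $\Delta_1\times B$.
\end{thm}
\begin{proof}
Let $\Omega_0,\dots,\Omega_m$ be a basis of $H^0(X,K_X)$, and write
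$$
G^*\Omega_k=\varphi_k\,dz\wedge d\tau_1\wedge\dots\wedge d\tau_{n-1}.
$$
In the canonical embedding $G=[\varphi]$, where
$\varphi=(\varphi_k)\not\equiv0$. It is enough to extend $\varphi$.

Fix $\tau^0\in B$. Below, $c$ depends only on $X$, $B$ and $\tau^0$.
On one tube of an enclosure put $z=\pi_i+q_ie^\zeta$ and
$\psi=(z-\pi_i)\varphi$.
Then $\psi$ is the vector of coefficients of the $G^*\Omega_k$ in the
coordinates $(\zeta,\tau)$. It is holomorphic for
$|\mathrm{Re}\,\zeta|<T_i$.
The Schwarz lemma for volume forms (\cite{kob} Chapter 2), applied on
polydiscs of a fixed size, gives $|\psi|\le c$ for
$|\mathrm{Re}\,\zeta|\le T_i-1$ and $\tau$ in a fixed neighborhood of $\tau^0$.
By the Cauchy estimates and the Laurent expansion in $e^\zeta$,
$$
|\partial_{\tau_k}\psi|\le c,\qquad|\partial_\zeta\psi|\le c\,e^{-T_i}
\qquad(\mathrm{Re}\,\zeta=0,\ \tau=\tau^0).
$$
On the other hand, $|\psi|$ is at most a constant times the product of the
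Fubini-Study norms of the $n$ partial derivatives of $G$.
Where $\psi\ne0$, each partial derivative satisfies
$|\partial G|\le c\,|\partial\psi|/|\psi|$. Hence
\begin{equation}\label{flux}
|\psi|^{n+1}\le c\,|\partial_\zeta\psi|\prod_k|\partial_{\tau_k}\psi|
\le c\,e^{-T_i}\qquad(\mathrm{Re}\,\zeta=0,\ \tau=\tau^0).
\end{equation}

Now apply Cauchy's formula to $\varphi(\cdot,\tau^0)$ on $\Delta_{3/4}$ with
the discs $|z-\pi_i|\le|q_i|$ removed, at a point $z_0$ with $1/2<|z_0|<3/4$.
By \eqref{flux} the inner circles contribute at most
$$
\frac{c}{|z_0|-1/2}\sum_ie^{-T_i/(n+1)},
$$
which is arbitrarily small.
So on $\{1/2<|z|<3/4\}\times B$ the function $\varphi$ equals its Cauchy
integral over $|z|=3/4$, and this integral is holomorphic on
$\Delta_{3/4}\times B$.
The slices of $E$ are compact and totally disconnected, so their complements
are connected. Hence the equality persists outside $E$, and $\varphi$ extends.
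\end{proof}

\medskip
{\it Remark.}
Suppose that for each $j$ the set $E$ has an enclosure by at most $\nu^j$
tubes with $T_i\ge\kappa j$.
Theorem \ref{ext} applies if $\kappa>(n+1)\log\nu$.
The set $E$ of the Main Theorem has such enclosures for some $\kappa>0$, after
scaling the affine coordinate $z$ on $A_o$.
To see this, write $z=\phi_w(z_w)$ and, for $|w|=j$, take
$$
\pi_w=\phi_w(t_w),\qquad q_w=\phi_w'(t_w)\sqrt{\epsilon\,\omega_w},\qquad
T_w=\tfrac12\log\frac1{\epsilon\,\omega_w}-c .
$$
The map $\phi_w$ is univalent on $\Delta_4$, and $K_\tau\cap D_w$ lies in
$\{|z_w-t_w|\le c\,\epsilon\,\omega_w\}$.
So Koebe's distortion theorem shows that this is an enclosure.
For small $\epsilon$ we have $T_w\ge\frac j2\log(1/\theta)$.
Thus for the hypersurfaces of Corollary \ref{hyp} extension holds when
$\kappa$ is large and can fail when $\kappa>0$ is small.

\end{document}
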